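\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Mn}{M_{\mathrm{naive}}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A short proof of the asymptotic formula for\\
symmetric integer matrices with uniform row sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the asymptotic formula of McKay and
McLeod for the number of loop-free $\ell$-regular multigraphs on $n$ labelled
vertices. The number is written as the $n$th moment of a single random
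variable, which a M\"obius transformation allows us to estimate from three
Taylor coefficients. The same argument applies whenever $\ell\to\infty$,
however slowly or quickly, and has relative error $O(n^{-1/2})$.
\end{abstract}

\section{Introduction}\label{S:intro}

Write $M(n,\ell)$ for the number of loop-free $\ell$-regular multigraphs on
the vertex set $\{1,\dots,n\}$. Their adjacency matrices are the symmetric
non-negative integer matrices of order $n$ whose diagonal vanishes and whose
row sums all equal~$\ell$. We seek the behaviour of $M(n,\ell)$ for large
$n$, allowing $\ell$ to vary with~$n$.

The case $\ell=3$ is due to Read~\cite{Read}, bounded $\ell$ to Bender and
Canfield~\cite{BC}, and $\ell=o(n^{1/2})$ to Greenhill and McKay~\cite{GM}.
Large row sums were treated by McKay and McLeod~\cite{MM}, who compared
$M(n,\ell)$ with the value it would have if the rows behaved independently:
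\[
  \Mn(n,\ell)=
  \biggl(\frac{\lambda^\lambda}{(1+\lambda)^{1+\lambda}}\biggr)^{\!\binom n2}
  \binom{n+\ell-2}{\ell}^{\!n},
  \qquad\text{where }\lambda=\frac{\ell}{n-1}.
\]
Following \cite{MW,CM}, they applied the saddle-point method to an
$n$-dimensional integral. Their proof diagonalizes a fourth-order expansion
so that an integration theorem from~\cite{McKay} applies, dissects the rest
of the torus, and turns to Ehrhart theory when $\ell$ is not polynomially
bounded. Related integrals for unequal margins are studied in~\cite{BH,JW}.
General tools are now available for the neighbourhood of a saddle
point~\cite{IM,Isaev}, but the rest of the torus still needs its own argument.

In this paper we avoid estimating an $n$-dimensional integral at all. We need
only one contour integral, one expansion to second order, Stirling's formula,
and textbook facts about normal variables and $L^k$ norms. There is no
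division into ranges of~$\ell$. We prove the following.

\begin{thm}\label{Th:main}
Suppose that $\ell=\ell(n)\to\infty$ as $n\to\infty$, with $n\ell$ even. Then
\begin{equation}\label{E:main1}
  M(n,\ell)=\Mn(n,\ell)\,\sqrt2\,e^{3/4}\bigl(1+O(n^{-1/2})\bigr).
\end{equation}
If moreover $\ell\ge n^{1/2}$, then
\begin{equation}\label{E:main2}
  M(n,\ell)=\sqrt2\,
  \bigl(2\pi n(1+\lambda)^{-\ell-n+2}\lambda^{\ell+1}\bigr)^{-n/2}
  \exp\biggl(\frac{14\lambda^2+14\lambda-1}{12\lambda(1+\lambda)}
     +O(n^{-1/2})\biggr).
\end{equation}
\end{thm}

The main theorem of~\cite{MM} asserts these two formulas with error
$O(n^{-b})$ when $\lambda\ge1/(3a\log n)$, where $a,b>0$ and $a+b<\frac12$.
It is therefore contained in Theorem~\ref{Th:main}.

Our first step is the Hubbard--Stratonovich transformation. It was applied to
graph enumeration by Kawamoto~\cite{Kawamoto}, and exact Gaussian integrals
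were used to count simple regular graphs of fixed degree by Evnin and
Horinouchi~\cite{EH} and by de~Panafieu~\cite{Panafieu}. These are the
closest precedents for our method. In particular, it is observed
in~\cite{EH} that only two of the Gaussian variables matter in the limit, and
in~\cite{Panafieu} the integral is split by the sign of the first. Integer
matrices with given margins also appear as moments in work of Diaconis and
Gamburd~\cite{DG} and of Najnudel, Paquette and Simm~\cite{NPS}.
Lemma~\ref{L:inv} is a form of the well-known conformal invariance of the
Gaussian free field (see~\cite{Sheffield}), and the radius $r$ of our contour
is taken from~\cite{MM}. What we add is the use of this invariance, together
with Minkowski's inequality, to make the estimates uniform in~$\ell$.

In Section~\ref{S:exp} we express $M(n,\ell)/\Mn(n,\ell)$ exactly as an
expectation. Section~\ref{S:mainpart} evaluates it outside an event of
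exponentially small probability, and Section~\ref{S:conc} shows that this
event can be ignored. The pieces are assembled in Section~\ref{S:proof}. In
Section~\ref{S:all} we deduce that the asymptotic formula holds for all
$\ell\ge1$, as was conjectured in~\cite{MM}.

In Sections~\ref{S:exp}--\ref{S:proof} we assume that $n\ge12$, that $n\ell$
is even and that $\ell\to\infty$. All limits are as $n\to\infty$, and
logarithms and square roots take their principal values. We write $[x^\ell]$
for coefficient extraction, $\norm X_k=(\E\abs X^k)^{1/k}$, and
$\E[X;A]=\E[X\one_A]$.

\section{An expectation for $M(n,\ell)$}\label{S:exp}

Let $g=(g_1,g_2,\dots)$ be a sequence of independent real standard normal
variables. We recall two standard facts about $X=\sum_m a_mg_m$, where
$\sum_m\abs{a_m}^2<\infty$. First, $\E e^X=\exp(\frac12\E X^2)$, even if the
$a_m$ are complex. Second, if the $a_m$ are real, then weighting by $e^X$
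shifts $g$ by~$a$ (the Cameron--Martin formula). Two equivalent ways to write
this are
\begin{equation}\label{E:shift}
  \frac{\E[\Phi(g)e^X]}{\E e^X}=\E\,\Phi(g+a),
  \qquad
  \E\,\Phi(g)=\frac{\E[\Phi(g+a)e^{-X}]}{\E e^X}.
\end{equation}

The random series
\[
  G(x)=\sum_{m\ge1}\frac{g_m}{\sqrt m}\,x^m
\]
is almost surely analytic in the unit disc, and
$\E[G(x)G(y)]=-\log(1-xy)$. Put
\[
  r=\sqrt{\frac{\lambda}{1+\lambda}},\qquad u(x)=\frac{x-r}{1-rx}.
\]
The map $u$ is an automorphism of the disc, and
\begin{equation}\label{E:mobius}
  1-u(x)u(y)=\frac{(1-r^2)(1-xy)}{(1-rx)(1-ry)}.
\end{equation}
Define a second random analytic function $\Gt$ by $\Gt(u(x))=G(x)-G(r)$.

\begin{lem}\label{L:inv}
We have $\Gt(z)=\sum_{m\ge1}\xi_mz^m/\sqrt m$, where $\xi_1,\xi_2,\dots$ are
independent real standard normal variables.
\end{lem}

\begin{proof}
On the interval $(-1,1)$, which determines their Taylor coefficients, both
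$G$ and $\Gt$ are real Gaussian processes of mean zero. Their covariances
agree, because by~\eqref{E:mobius}
\[
  \E\bigl[(G(x)-G(r))(G(y)-G(r))\bigr]=-\log\bigl(1-u(x)u(y)\bigr).\qedhere
\]
\end{proof}

Now let
\[
  W(z)=\sqrt{1-z^2}\,e^{\Gt(z)}=1+w_1z+w_2z^2+\cdots,
  \qquad\text{so that}\quad
  w_2=\frac{\xi_1^2-1}{2}+\frac{\xi_2}{\sqrt2}.
\]
For $f$ analytic in the disc, define
\[
  L(f)=\frac{[x^\ell]\,(1-rx)^{1-n}f(u(x))}{[x^\ell]\,(1-rx)^{1-n}}.
\]
The denominator equals $r^\ell\binom{n+\ell-2}{\ell}$. The real random
variable $H=L(W)$ is the one whose $n$th moment counts our matrices.

\begin{thm}\label{Th:exact}
Let $B$ be the event $g_1>-nr$. Then
$M(n,\ell)=2\,\Mn(n,\ell)\,\E[H^n;B]$.
\end{thm}

\begin{proof}
The formula for $\E e^X$ with $X=\sum_jG(x_j)$ gives
\[
  \E\prod_{j=1}^n\sqrt{1-x_j^2}\,e^{G(x_j)}
   =\prod_{1\le j<k\le n}(1-x_jx_k)^{-1}.
\]
On the right, the coefficient of $x_1^\ell\cdots x_n^\ell$ is $M(n,\ell)$.
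Extracting it by Cauchy's formula and using Fubini's theorem, we get
\[
  M(n,\ell)=\E\,h(g)^n,\qquad\text{where}\quad
  h(g)=[x^\ell]\,\sqrt{1-x^2}\,e^{G(x)}.
\]
Replacing $G(x)$ by $G(-x)$ preserves its distribution, changes the sign of
$g_1$, and multiplies $h(g)^n$ by $(-1)^{n\ell}=1$. Hence
$M(n,\ell)=2\,\E[h(g)^n;g_1>0]$.

Apply the second form of~\eqref{E:shift} with $a_m=nr^m/\sqrt m$, so that
$X=nG(r)$ and $\E e^X=(1-r^2)^{-n^2/2}$. The shift turns the event $g_1>0$
into $B$ and multiplies $e^{G(x)}$ by $(1-rx)^{-n}$. By~\eqref{E:mobius} we
have $\sqrt{1-x^2}=(1-r^2)^{-1/2}(1-rx)\sqrt{1-u(x)^2}$, so
\[
  h(g+a)\,e^{-G(r)}=(1-r^2)^{-1/2}\,[x^\ell]\,(1-rx)^{1-n}W(u(x)).
\]
Therefore
\[
  M(n,\ell)=2\,(1-r^2)^{\binom n2}\,r^{n\ell}\binom{n+\ell-2}{\ell}^{\!n}\,
  \E[H^n;B].
\]
This is the claim, since $1-r^2=1/(1+\lambda)$ and
$n\ell/2=\lambda\binom n2$.
\end{proof}

All our estimates will come from Cauchy's formula for $L$ on the circle
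$\abs x=r$. Define
\[
  u_\theta=u(re^{i\theta}),\qquad
  D(\theta)=\frac{\abs{1-r^2e^{i\theta}}^2}{(1-r^2)^2},\qquad
  p=\binom{n+\ell-2}{\ell}(1-r^2)^{n-1}r^{2\ell}.
\]
Then
\[
  L(f)=\frac1{2\pi p}\int_{-\pi}^{\pi}f(u_\theta)
   \biggl(\frac{1-r^2}{1-r^2e^{i\theta}}\biggr)^{\!n-1}
   e^{-i\ell\theta}\,d\theta,
\]
so for random $f$ and $k\ge1$, Minkowski's inequality gives
\begin{equation}\label{E:mink}
  \norm{L(f)}_k\le\frac1{2\pi p}\int_{-\pi}^{\pi}
   \norm{f(u_\theta)}_k\,D(\theta)^{-(n-1)/2}\,d\theta.
\end{equation}

We record what is needed about the terms in~\eqref{E:mink}. By
Lemma~\ref{L:inv}, $\Real\Gt(z)$ is normal with mean zero and variance
\[
  v(z)=\tfrac12\E\abs{\Gt(z)}^2+\tfrac12\Real\E\,\Gt(z)^2
      =-\tfrac12\log\bigl((1-\abs z^2)\,\abs{1-z^2}\bigr),
\]
and so
\begin{equation}\label{E:Wnorm}
  \norm{W(z)}_k=\abs{1-z^2}^{1/2}e^{kv(z)/2}
   =\abs{1-z^2}^{-(k-2)/4}\,(1-\abs z^2)^{-k/4}.
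\end{equation}
Taking $y=\bar x$ and $y=x$ in~\eqref{E:mobius} shows that
\begin{equation}\label{E:circle}
  1-\abs{u_\theta}^2=\frac1{D(\theta)},\qquad
  \abs{1-u_\theta^2}=\frac{D(2\theta)^{1/2}}{D(\theta)}.
\end{equation}

The natural scale for $\theta$ is $1/s$, where $s^2=n\lambda(1+\lambda)$.
Note that $s^2\ge\ell$ and $nr^2\ge\frac12\min\{n,\ell\}$, so both tend to
infinity. We have $D(t/s)=1+(4s^2/n)\sin^2(t/(2s))$, which lies between
$1+t^2/(3n)$ and $1+t^2/n$ when $\abs t\le\pi s$. By~\eqref{E:circle} and
Bernoulli's inequality,
\begin{equation}\label{E:Dbound}
  \abs{u_{t/s}}^2\le t^2/n\quad\text{and}\quad D(t/s)^{n/12}\ge1+t^2/36
  \qquad(\abs t\le\pi s),
\end{equation}
while for each fixed $t$,
\begin{equation}\label{E:Dlimit}
  D(t/s)^n\to e^{t^2}.
\end{equation}
Finally, put $N=n-1$. Stirling's formula
$m!=\sqrt{2\pi m}\,(m/e)^m e^{1/(12m)+O(m^{-3})}$ yields
\begin{align}
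  p&=\frac1{1+\lambda}\,\frac{(N+\ell)!}{N!\,\ell!}\,
      \frac{N^N\ell^\ell}{(N+\ell)^{N+\ell}}\notag\\
   &=\frac1{\sqrt{2\pi N\lambda(1+\lambda)}}
   \exp\biggl(-\frac1{12N}-\frac1{12N\lambda(1+\lambda)}
      +O(n^{-3}+\ell^{-3})\biggr).\label{E:p}
\end{align}
In particular, $2\pi ps\to\sqrt{2\pi}$.

\section{The main part of the expectation}\label{S:mainpart}

In this section we show that $H$ is close to $1-w_2/n$, so that $H^n$ is
usually close to $e^{-w_2}$.

\begin{lem}\label{L:moments}
We have $L(1)=1$, $L(z)=0$ and $L(z^2)=-1/n$.
\end{lem}

\begin{proof}
The first value is clear. Increasing $m$ by one multiplies
$[x^\ell](1-rx)^{-m}$ by $(m+\ell)/m$. Since $1+ru(x)=(1-r^2)/(1-rx)$, we
find in turn that
\[
  L(1+rz)=(1-r^2)\,\frac{n-1+\ell}{n-1}=1,\qquad
  L\bigl((1+rz)^2\bigr)=(1-r^2)\,\frac{n+\ell}{n}=1-\frac{r^2}{n}.
\]
The other two values follow by linearity.
\end{proof}

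Consequently
\[
  H=1-\frac{w_2}{n}+R,\qquad\text{where}\quad R=L(W-1-w_1z-w_2z^2).
\]

\begin{lem}\label{L:R}
Uniformly for $2\le k\le n/2$, we have
$\norm R_k=O\bigl((k/n)^{3/2}\bigr)$.
\end{lem}

\begin{proof}
Since $\abs{1-z^2}\ge1-\abs z^2$, equation~\eqref{E:Wnorm} gives
$\norm{W(z)}_k\le(1-\abs z^2)^{-(k-1)/2}$. On the circle $\abs z=k^{-1/2}$
this is less than $e^{1/2}<2$, so by Cauchy's formula and Minkowski's
inequality
\begin{equation}\label{E:wj}
  \norm{w_j}_k\le2k^{j/2}\qquad(j\ge1).
\end{equation}
Put $y=k^{1/2}\abs z$. Throughout the disc we have
\[
  \norm{W(z)-1-w_1z-w_2z^2}_k\le36\,y^3\,(1-\abs z^2)^{-(k-1)/2}.
\]
Indeed, for $y\le\frac12$ the left side is at most
$\sum_{j\ge3}2y^j\le4y^3$. For $y>\frac12$ it is at most
$\norm{W(z)}_k+1+2y+2y^2$, and $2+2y+2y^2\le36y^3$.

Insert this bound in~\eqref{E:mink} and use~\eqref{E:circle}. Then
substitute $\theta=t/s$ and use $k\le n/2$ and~\eqref{E:Dbound}:
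\[
  \norm R_k\le\frac{36k^{3/2}}{2\pi p}\int_{-\pi}^{\pi}
     \abs{u_\theta}^3D(\theta)^{-(n-k)/2}\,d\theta
  \le\frac{36}{2\pi ps}\Bigl(\frac kn\Bigr)^{3/2}
     \int_{-\infty}^{\infty}\frac{\abs t^3\,dt}{(1+t^2/36)^3}.
\]
The last integral converges and $2\pi ps\to\sqrt{2\pi}$.
\end{proof}

\begin{thm}\label{Th:mainpart}
There are a constant $c>0$ and an event $A\subseteq B$ such that
$\Prob(A^c)=O(e^{-cn})$ and
\[
  \E[H^n;A]=\frac{e^{3/4}}{\sqrt2}+O(n^{-1/2}).
\]
\end{thm}

\begin{proof}
Let $Z=\min\{n,\ \abs{w_2}+n\abs R^{2/3}\}$. There is a constant $C$ such
that $\norm Z_k\le Ck$ for all integers $k\ge1$. For $2\le k\le n/2$ this
follows from~\eqref{E:wj} and Lemma~\ref{L:R}, since
$\norm{\abs R^{2/3}}_k\le\norm R_k^{2/3}$. For $k=1$ it follows from the case
$k=2$, and for $k>n/2$ from $Z\le n$. As $k!\ge(k/e)^k$, we can fix
$\delta\in(0,\frac12)$ so that
\[
  \E e^{5\delta Z}\le\sum_{k\ge0}(5e\delta C)^k\le2.
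\]
Take $A=B\cap\{Z\le\delta^2n\}$ and $c=5\delta^3$. By Markov's inequality and
$nr^2\to\infty$,
\[
  \Prob(A^c)\le e^{-n^2r^2/2}+2e^{-cn}=O(e^{-cn}).
\]

On $A$ we have $Z=\abs{w_2}+n\abs R^{2/3}$, so $\abs R\le(Z/n)^{3/2}<1$ and
$\abs{H-1}\le Z/n\le\frac14$. Hence
\[
  \abs{n\log H+w_2}\le n\abs R+n(H-1)^2\le2n^{-1/2}Z^{3/2}\le2\delta Z.
\]
Using $\abs{e^y-1}\le\abs ye^{\abs y}$, we obtain
\[
  \bigl|H^n\one_A-e^{-w_2}\bigr|
   \le e^{-w_2}\bigl(2n^{-1/2}Z^{3/2}e^{2\delta Z}+\one_{A^c}\bigr).
\]
The $L^2$ norm of $e^{-w_2}$ is a finite constant. That of the second factor
is $O(n^{-1/2})$, because $Z^3e^{4\delta Z}=O(e^{5\delta Z})$. By the
Cauchy--Schwarz inequality, $\E[H^n;A]$ is thus within $O(n^{-1/2})$ of
\[
  \E e^{-w_2}=e^{1/2}\;\E e^{-\xi_1^2/2}\;\E e^{-\xi_2/\sqrt2}
  =e^{1/2}\cdot2^{-1/2}\cdot e^{1/4}.\qedhere
\]
\end{proof}

\section{Concentration of the expectation}\label{S:conc}

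It remains to discard the event $S=B\setminus A$. We bound the $n$th root of
its contribution, so a limit with no rate of convergence will be enough.

\begin{thm}\label{Th:conc}
With $A$ and $c$ as in Theorem~\ref{Th:mainpart}, we have
$\E[\abs H^n;S]=O(e^{-cn/3})$.
\end{thm}

\begin{proof}
Define
\[
  Y_\theta=\Real\Gt(u_\theta)
    =\sum_{m\ge1}\frac{r^m(\cos m\theta-1)}{\sqrt m}\,g_m,
  \qquad
  \beta(\theta)=
  \biggl(\frac{\E[e^{nY_\theta};S]}{\E e^{nY_\theta}}\biggr)^{\!1/n}\le1.
\]
Then $\norm{W(u_\theta)\one_S}_n=\beta(\theta)\norm{W(u_\theta)}_n$, and
\eqref{E:Wnorm} and~\eqref{E:circle} give
\[
  \norm{W(u_\theta)}_n=D(\theta)^{(n-1)/2}\,D(2\theta)^{-(n-2)/8}.
\]
When we apply~\eqref{E:mink} to $f=W\one_S$ with $k=n$, the powers of
$D(\theta)$ cancel. Since $D(2\theta)$ has period~$\pi$, the result is
\begin{equation}\label{E:tail}
  \norm{H\one_S}_n\le\frac1{2\pi ps}\int_{-\pi s/2}^{\pi s/2}
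   D(2t/s)^{-(n-2)/8}\,\bigl(\beta(t/s)+\beta(\pi+t/s)\bigr)\,dt.
\end{equation}

Fix $t$. By the Cauchy--Schwarz inequality and~\eqref{E:circle},
\[
  \beta(\theta)\le e^{nv(u_\theta)/2}\,\Prob(S)^{1/(2n)}
   =D(\theta)^{n/2}D(2\theta)^{-n/8}\,\Prob(S)^{1/(2n)}.
\]
As $\Prob(S)=O(e^{-cn})$, it follows from~\eqref{E:Dlimit} that
$\limsup\beta(t/s)\le e^{-c/2}$. Next, since $S\subseteq B$, the first form
of~\eqref{E:shift} with $X=nY_\theta$ shows that
\[
  \beta(\theta)^n\le\Prob(g_1>-nr\cos\theta)
   \le\exp\bigl(-\tfrac12n^2r^2\cos^2\theta\bigr)
   \qquad\text{if }\cos\theta<0.
\]
As $s\to\infty$ and $nr^2\to\infty$, this implies that
$\beta(\pi+t/s)\to0$.

The factor $D(2t/s)^{-(n-2)/8}$ tends to $e^{-t^2/2}$ by~\eqref{E:Dlimit}.
By~\eqref{E:Dbound} and $(n-2)/8\ge n/12$, the whole integrand
in~\eqref{E:tail} is dominated by $2/(1+t^2/9)$. The reverse Fatou lemma now
gives
\[
  \limsup\,\norm{H\one_S}_n
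   \le\frac{e^{-c/2}}{\sqrt{2\pi}}\int_{-\infty}^{\infty}e^{-t^2/2}\,dt
   =e^{-c/2}.
\]
So $\norm{H\one_S}_n\le e^{-c/3}$ for large $n$, and we take $n$th powers.
\end{proof}

\section{Proof of Theorem~\ref{Th:main}}\label{S:proof}

Theorems~\ref{Th:mainpart} and~\ref{Th:conc} show that
$\E[H^n;B]=e^{3/4}/\sqrt2+O(n^{-1/2})$. Substituting this in
Theorem~\ref{Th:exact} proves~\eqref{E:main1}.

For~\eqref{E:main2}, observe that
$\Mn(n,\ell)=\bigl((1+\lambda)^{-\ell-n+1}\lambda^\ell\bigr)^{-n/2}\,p^n$.
From~\eqref{E:p} and $(n/N)^{n/2}=\exp\bigl(\frac12+O(n^{-1})\bigr)$ we have
\[
  p^n=\bigl(2\pi n\lambda(1+\lambda)\bigr)^{-n/2}
  \exp\biggl(\frac5{12}-\frac1{12\lambda(1+\lambda)}
     +O(n^{-1}+\ell^{-1}+n\ell^{-3})\biggr).
\]
The error term is $O(n^{-1/2})$ when $\ell\ge n^{1/2}$. Since
$\frac34+\frac5{12}=\frac{14}{12}$, formula~\eqref{E:main2} follows
from~\eqref{E:main1}.\qed

\section{Arbitrary row sums}\label{S:all}

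The classical formula for fixed $\ell$ lets us remove the remaining
hypothesis on the row sum.

\begin{cor}
If $\ell=\ell(n)\ge1$ and $n\ell$ is even, then
$M(n,\ell)\sim\sqrt2\,e^{3/4}\Mn(n,\ell)$ as $n\to\infty$.
\end{cor}

\begin{proof}
Every subsequence has a further subsequence on which $\ell$ is constant or
tends to infinity. By Theorem~\ref{Th:main} we may therefore take $\ell$ to
be fixed. For this case Bender and Canfield~\cite{BC} (see also
\cite[Corollary~1.2]{GM}) proved that
\[
  M(n,\ell)\sim\frac{(n\ell)!}{(n\ell/2)!\,2^{n\ell/2}\,(\ell!)^n}\,
   e^{(\ell-1)(\ell-3)/4}.
\]
By Stirling's formula, this is asymptotic to
$\sqrt2\,(n\ell/e)^{n\ell/2}(\ell!)^{-n}e^{\ell^2/4-\ell+3/4}$. The two
factors defining $\Mn(n,\ell)$ are asymptotic to
$(\lambda/e)^{n\ell/2}e^{-\ell^2/4}$ and
$(n-1)^{n\ell}(\ell!)^{-n}e^{\ell(\ell-1)/2}$, so
$\Mn(n,\ell)\sim(n\ell/e)^{n\ell/2}(\ell!)^{-n}e^{\ell^2/4-\ell}$.
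\end{proof}

\section{Concluding remarks}\label{S:conclusion}

The proof explains why the correction to the na\"\i ve estimate is the same
at every density. It equals $2\,\E e^{-w_2}$, and by Lemma~\ref{L:inv} the
distribution of $w_2$ does not depend on~$r$.

It also shows why no lower bound on $\lambda$ of order $1/\log n$ is needed.
In the $n$-dimensional integral of~\cite{MM}, cancellation magnifies the
errors by a factor of order $e^{1/(3\lambda)}$. Here the cancellation in the
leading terms is computed exactly, in Lemma~\ref{L:moments}, before the $n$th
power is taken. The finer conjecture of~\cite{MM}, which gives explicit
bounds for all $n\ge5$, is not settled by our argument.

\begin{thebibliography}{99}

\bibitem{BH}
A.~Barvinok and J.~A.~Hartigan, An asymptotic formula for the number of
non-negative integer matrices with prescribed row and column sums,
\emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 4323--4368.

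\bibitem{BC}
E.~A.~Bender and E.~R.~Canfield, The asymptotic number of labeled graphs with
given degree sequences, \emph{J. Combin. Theory Ser. A} \textbf{24} (1978),
296--307.

\bibitem{CM}
E.~R.~Canfield and B.~D.~McKay, Asymptotic enumeration of integer matrices
with large equal row and column sums, \emph{Combinatorica} \textbf{30}
(2010), 655--680.

\bibitem{DG}
P.~Diaconis and A.~Gamburd, Random matrices, magic squares and matching
polynomials, \emph{Electron. J. Combin.} \textbf{11}(2) (2004), \#R2.

\bibitem{EH}
O.~Evnin and W.~Horinouchi, A Gaussian integral that counts regular graphs,
arXiv:2403.04242.

\bibitem{GM}
C.~Greenhill and B.~D.~McKay, Asymptotic enumeration of sparse multigraphs
with given degrees, \emph{SIAM J. Discrete Math.} \textbf{27} (2013),
2064--2089; arXiv:1303.4218.

\bibitem{Isaev}
M.~Isaev, A tail bound for cumulant series for complex functions of
independent random variables, arXiv:2508.16952.

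\bibitem{IM}
M.~Isaev and B.~D.~McKay, Complex martingales and asymptotic enumeration,
\emph{Random Structures Algorithms} \textbf{52} (2018), 617--661.

\bibitem{JW}
J.~de~Jong and R.~Wulkenhaar, The asymptotic volume of diagonal subpolytopes
of symmetric stochastic matrices, arXiv:1701.07719.

\bibitem{Kawamoto}
T.~Kawamoto, Entropy of microcanonical finite-graph ensembles,
\emph{J. Phys. Complex.} \textbf{4} (2023), 035005.

\bibitem{McKay}
B.~D.~McKay, Subgraphs of dense random graphs with specified degrees,
\emph{Combin. Probab. Comput.} \textbf{20} (2011), 413--433.

\bibitem{MM}
B.~D.~McKay and J.~C.~McLeod, Asymptotic enumeration of symmetric integer
matrices with uniform row sums, \emph{J. Aust. Math. Soc.} \textbf{92}
(2012), 367--384; arXiv:1108.4496.

\bibitem{MW}
B.~D.~McKay and N.~C.~Wormald, Asymptotic enumeration by degree sequence of
graphs of high degree, \emph{European J. Combin.} \textbf{11} (1990),
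565--580.

\bibitem{NPS}
J.~Najnudel, E.~Paquette and N.~Simm, Secular coefficients and the
holomorphic multiplicative chaos, arXiv:2011.01823.

\bibitem{Panafieu}
\'E.~de~Panafieu, Asymptotic expansion of regular and connected regular
graphs, arXiv:2408.12459.

\bibitem{Read}
R.~C.~Read, \emph{Some enumeration problems in graph theory}, Ph.D. thesis,
University of London, 1958.

\bibitem{Sheffield}
S.~Sheffield, Gaussian free fields for mathematicians,
\emph{Probab. Theory Related Fields} \textbf{139} (2007), 521--541.

\end{thebibliography}

\end{document}
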